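\documentclass{article}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{notation}[definition]{Notation}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\T{\mathsf{T}}
\def\oM{\overline{\mathcal{M}}}
\def\Aut{\mathrm{Aut}}
\def\ttau{\mathrm{trop}(\tau)}
\def\vT{\mathsf{vTev}^X_{\mathsf{\Gamma}}}
\def\tropT{\mathsf{tropTev}^X_{\mathsf{\Gamma}}}
\def\tropTH{\mathsf{tropTev}^{\mathcal{H}_a}_{\mathsf{\Gamma}}}

\title{Genus $0$ fixed-domain counts for Hirzebruch surfaces by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

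\maketitle

\begin{abstract}
For a Hirzebruch surface with arbitrary tangency conditions along its toric
boundary, the genus $0$ tropical Tevelev degrees are given by a closed formula
of Cela and Iribar L\'opez. In this paper we give a short elementary proof of
that formula. We choose the point conditions to be increasing in both
coordinates. Up to labelling, the contributing curves are then indexed by the
subsets of a given size of an interval, and their multiplicities are
determinants of triangular matrices. We also recover the correspondence with
the logarithmic count.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $r$, and let
$(C,p_1,\ldots,p_n)$ be a general pointed curve. The fixed-domain problem asks
how many maps $C\to X$ of a given class send the $p_i$ to $n$ prescribed
general points. Following \cite{Tev,CPS,BP}, the answers and their virtual
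analogues are called Tevelev degrees.

When $X$ is toric, one can also prescribe the tangency of the map with the
boundary. This problem was introduced by Cela and Iribar L\'opez \cite{CIL},
who solved it in genus $0$ for Hirzebruch surfaces by counting tropical curves.
Lian and Sakran \cite{LS} later computed the logarithmic counts by intersection
theory, for a larger family of projective bundles.

The purpose of this paper is to give a simpler proof of the formula of
\cite{CIL}, in its full generality. The proof starts from the definition of the
tropical degree in \cite{GKM} and otherwise uses only linear algebra.

\subsection{Logarithmic Tevelev degrees}

From now on $X$ is toric, the genus is $0$, and $n\geq3$. We write
$[n]=\{1,\ldots,n\}$.

\begin{notation}
For each ray $\rho$ of the fan of $X$, let $u_\rho\in\Z^r$ be its primitive
generator. Let $\mu_\rho=(\mu_{\rho,1},\ldots,\mu_{\rho,m_\rho})$ be a possibly
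empty list of positive integers, the contact orders along the divisor of
$\rho$. (Its length $m_\rho$ is written $|\mu_\rho|$ in \cite{CIL}.) We list
the vectors $\mu_{\rho,s}u_\rho$ as $v_1,\ldots,v_m$ and assume
\begin{equation}\label{eqn: constraint}
v_1+\cdots+v_m=0,\qquad m=r(n-1).
\end{equation}
The symbol $\mathsf{\Gamma}$ stands for these data, and
$|\Aut(\mu_\rho)|=\prod_{w\geq1}|\{s : \mu_{\rho,s}=w\}|!$.
\end{notation}

Let $\oM_{\mathsf{\Gamma}}(X)$ be the space of genus $0$ logarithmic stable
maps \cite{GS} with markings $p_1,\ldots,p_n$ of contact order $0$ and markings
$q_1,\ldots,q_m$ of contact orders $v_1,\ldots,v_m$. Recording the stabilized
$n$-pointed domain and the images of the $p_i$ gives
$$
\tau:\oM_{\mathsf{\Gamma}}(X)\to\oM_{0,n}\times X^n .
$$

\begin{definition}[{\cite[Definition 3]{CIL}}]
The \textbf{virtual logarithmic Tevelev degree} $\vT$ is the coefficient of
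$[\oM_{0,n}\times X^n]$ in $\tau_*[\oM_{\mathsf{\Gamma}}(X)]^{\mathrm{vir}}$,
divided by $\prod_\rho|\Aut(\mu_\rho)|$.
\end{definition}

\subsection{Tropical degrees and correspondence}\label{sec: tropical defns}

We recall the tropical set-up of \cite[\S\S3--5]{GKM}. A point of
$M^{\mathrm{trop}}(\R^r,\mathsf{\Gamma})$ is a metric tree $\mathsf{C}$, with
vertices of valence at least $3$ and unbounded ends
$p_1,\ldots,p_n,q_1,\ldots,q_m$, together with a balanced piecewise linear map
$h:\mathsf{C}\to\R^r$ of slope $0$ on $p_i$ and $v_j$ on $q_j$. Balancing means
that the slope along an oriented edge is the sum of the $v_j$ over the ends
$q_j$ lying ahead of it. Thus $h$ is determined by $\mathsf{C}$ and the image
of one vertex, and both can be chosen freely.

The \emph{stabilized domain} is the subtree $\T\subseteq\mathsf{C}$ spanned by
the $p_i$, with its $2$-valent vertices erased. We call its $n$ unbounded edges
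\emph{legs}. Recording $\T$ and the points $h(p_i)$ gives
$$
\ttau:M^{\mathrm{trop}}(\R^r,\mathsf{\Gamma})\to
M^{\mathrm{trop}}_{0,n}\times(\R^r)^n .
$$
By \cite[Corollary 2.26]{GKM}, the fibre over a general point (a point outside
finitely many cones of smaller dimension) consists of finitely many maps, all
with trivalent domain, and the sum of their multiplicities does not depend on
the point. This sum is $\deg\ttau$. The multiplicity of a map is the absolute
value of the determinant of $\ttau$ on its cone. Here the coordinates on the
source are the bounded edge lengths of $\mathsf{C}$ and the image of a vertex,
and those on the target are the bounded edge lengths of $\T$ and the $n$
points.

\begin{definition}[{\cite[Definition 4]{CIL}}]
The \textbf{tropical Tevelev degree} is
$$
\tropT=\frac{\deg\ttau}{\prod_\rho|\Aut(\mu_\rho)|}.
$$
\end{definition}

\begin{theorem}[{\cite[Theorem 5]{CIL}}]\label{thm: correspondence}
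For every smooth projective toric variety $X$, we have $\vT=\tropT$.
\end{theorem}

See also \cite{Tyo,MR}. We include a short proof in
\S\ref{sec: correspondence}. It is not used in the tropical computation.

\subsection{The formula for Hirzebruch surfaces}

Let $X=\mathcal{H}_a=\P(\mathcal{O}\oplus\mathcal{O}(a))$ with $a\geq1$.

\begin{notation}
We number the rays as in \cite{CIL}:
$$
u_1=(-1,a),\quad u_2=(0,1),\quad u_3=(1,0),\quad u_4=(0,-1).
$$
By \eqref{eqn: constraint}, we have $m_1+m_2+m_3+m_4=2(n-1)$.
\end{notation}

\begin{theorem}[{\cite[Theorem 7]{CIL}}]\label{thm: main}
If $m_1>n-1$ or $m_3>n-1$, then $\tropTH=0$. In all other cases
$$
\tropTH=\Bigg(\prod_{\rho=1}^4
\frac{m_\rho!\,\prod_{s}\mu_{\rho,s}}{|\Aut(\mu_\rho)|}\Bigg)\,
a^{\,n-1-m_2-m_4}\binom{n-1-m_4}{m_2},
$$
where the binomial coefficient is $0$ if $m_2>n-1-m_4$.
\end{theorem}

The whole proof is contained in \S\ref{sec: determinants} and
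\S\ref{sec: count}. For $a=1$, the vectors $u_1,u_3,u_4$ generate the fan of
$\P^2$. Taking $\mu_2$ empty therefore gives the following (compare
\cite[Theorem 9]{CIL}).

\begin{corollary}
If $m_1,m_3,m_4\leq n-1$, then
$$
\mathsf{tropTev}^{\P^2}_{\mathsf{\Gamma}}=\prod_{\rho=1,3,4}
\frac{m_\rho!\,\prod_{s}\mu_{\rho,s}}{|\Aut(\mu_\rho)|}.
$$
Otherwise this degree is $0$.
\end{corollary}

\subsubsection{The contributing curves}

Choose points $x_i=(\xi_i,\eta_i)\in\R^2$ with
\begin{equation}\label{eqn: ordered}
\xi_1<\cdots<\xi_n\qquad\text{and}\qquad\eta_1<\cdots<\eta_n .
\end{equation}
This is an open condition, so we may take $x=(x_1,\ldots,x_n)$ generic in the
sense of Definition \ref{def: generic} below. Let
$0\in M_{0,n}^{\mathrm{trop}}$ be the tree without bounded edges, and consider
the fibre of $\ttau$ over a general point sufficiently close to $(0,x)$.

\begin{proposition}\label{prop: curves}
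Every curve in this fibre is obtained by attaching the ends $q_j$ to the legs
of the stabilized domain, with at most one end of each direction on any leg.
Let $I_\rho\subseteq[n]$ be the set of legs that receive an end of direction
$u_\rho$, and put $E=I_1\cap I_3$.

A quadruple $(I_1,\ldots,I_4)$ with $|I_\rho|=m_\rho$ occurs if and only if
there are $k\in[n]$ and $l\in[n]\smallsetminus E$ such that
\begin{equation}\label{eqn: shape}
\begin{aligned}
I_4&=\{i : i<k\}, &\qquad I_2\sqcup E&=\{i : i>k\},\\
I_1&=E\cup\{i : i<l\}, &\qquad I_3&=E\cup\{i : i>l\}.
\end{aligned}
\end{equation}
Each such quadruple comes from exactly $\prod_\rho m_\rho!$ curves, all of
multiplicity $a^{|E|}\prod_{\rho,s}\mu_{\rho,s}$.
\end{proposition}

We prove this in \S\ref{sec: system}. The binomial coefficient in Theorem
\ref{thm: main} counts the choices of $I_2$.

\begin{example}
Take $a=2$ and $\mu_1=(1,2)$, $\mu_2=(2)$, $\mu_3=(1,1,1)$, $\mu_4=(4,4)$, so
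that $n=5$. There are two quadruples, both with $k=3$, $l=2$ and $|E|=1$. The
table lists the directions attached to each leg.
$$
\begin{array}{c|ccccc}
\text{leg} & 1&2&3&4&5\\ \hline
I_2=\{4\} & u_1,u_4 & u_4 & u_3 & u_2,u_3 & u_1,u_3\\
I_2=\{5\} & u_1,u_4 & u_4 & u_3 & u_1,u_3 & u_2,u_3
\end{array}
$$
Each row gives $24$ labelled curves of multiplicity $128$. Dividing the total
by $3!\,2!$ gives $\mathsf{tropTev}^{\mathcal{H}_2}_{\mathsf{\Gamma}}=512$.
\end{example}

\subsection{Comparison with earlier proofs}

The closest argument to ours is the original one in \cite{CIL}, from which we
take the idea of shrinking the stabilized domain to a star. The cases $k=l$ and
$k\neq l$ above degenerate to the types A and B of
\cite[Proposition 10]{CIL}. In that paper, the passage to the star and the
multiplicities rest on tropical intersection theory and on Goldner's
degenerated cross-ratios \cite{Gol}. The enumeration then uses two
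configurations of points, a Vandermonde summation, and a case analysis on the
position of the central vertex to rule out other curves.

The proof in \cite{LS} builds a space of naive log quasimaps, shows that its
boundary does not contribute under certain inequalities, evaluates an
intersection number, and treats the remaining cases by a separate vanishing
argument. It covers more targets than we do here. To obtain the tropical
statement from it, one also needs Theorem \ref{thm: correspondence}.

Our proof has two ingredients. First, we keep the bounded edges short but
positive and write the evaluation map explicitly, so no intersection theory is
needed. Second, for points as in \eqref{eqn: ordered}, a single monotonicity
observation finds all the curves, for all $\mathsf{\Gamma}$ at once and
including the cases where there are none.

Ordering the point conditions along a direction is a familiar device, going
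back to Mikhalkin's lattice paths \cite{Mik}. In \S\ref{sec: correspondence} we
follow Ranganathan \cite{Ran} in deducing a correspondence theorem from the
Sturmfels--Tevelev formula \cite{ST}. That formula was applied to products of
linear spaces in \cite{BCK}.

\subsection{Other targets}

Lemma \ref{lemma: determinants} below holds for every toric $X$. It would be
interesting to know whether ordered points also give a closed formula for
blow-ups of $\P^r$, where the prediction \cite[Conjecture 15]{CIL} was
disproved in \cite{LS}.

\section{A sum of determinants and the correspondence theorem}

In this section $X$ is any smooth projective toric variety.

\subsection{Tropical curves over a short tree}\label{sec: determinants}

For a function $\varphi:[m]\to[n]$, define a linear map
$$
L_\varphi:\R^r\times\R^m\to(\R^r)^n,\qquad
L_\varphi(y,t)_i=y+\sum_{j:\,\varphi(j)=i}t_jv_j ,
$$
and put $\sigma_\varphi=L_\varphi(\R^r\times\R_{>0}^m)$. The matrix of
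$L_\varphi$ is square by \eqref{eqn: constraint}.

\begin{definition}\label{def: generic}
Let $W$ be the union of the images of the singular maps $L_\varphi$ and of all
the subspaces $L_\varphi(\{t_j=0\})$. It is a finite union of proper subspaces
of $(\R^r)^n$. A point $x$ is \textbf{generic} if $x\notin W$.
\end{definition}

\begin{lemma}\label{lemma: determinants}
Let $x$ be generic. The fibre of $\ttau$ over a general point $(\T,x')$
sufficiently close to $(0,x)$ is in bijection with the functions $\varphi$ such
that $x\in\sigma_\varphi$. The curve indexed by $\varphi$ has each $q_j$
attached to leg $\varphi(j)$ of $\T$, and its multiplicity is
$|\det L_\varphi|$. In particular,
\begin{equation}\label{eqn: sum}
\deg\ttau=\sum_{\varphi:\ x\in\sigma_\varphi}|\det L_\varphi| .
\end{equation}
\end{lemma}

\begin{proof}
Fix a vertex $o$ of $\T$. For a map $h:\mathsf{C}\to\R^r$ in the fibre, let
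$y=h(o)$, and let $z_j$ be the point at which the path from $q_j$ to $o$ enters
$\T$. Integrating the slope of $h$ along the path $[o,p_i]$ gives
\begin{equation}\label{eqn: evaluation}
x'_i=y+\sum_{j=1}^m\mathrm{length}\big([o,p_i]\cap[o,z_j]\big)\,v_j
\qquad(i\in[n]).
\end{equation}
Conversely, any solution $(y,z)\in\R^r\times\T^m$ of \eqref{eqn: evaluation}
gives a map in the fibre, by attaching each $q_j$ directly to $\T$ at $z_j$.
The domain of this map must be trivalent, so the $z_j$ are distinct and are not
vertices of $\T$. In particular, for $h$ as above, no branch of $\mathsf{C}$
off $\T$ contains two of the $q_j$, and $h$ is recovered from $(y,z)$ by this
construction. The fibre is therefore the set of solutions of
\eqref{eqn: evaluation}.

Let $K\subseteq\T$ be the union of the vertices and bounded edges. Given
$z\in\T^m$, let $t_j$ be the distance from $z_j$ to $K$. If $t_j>0$, let
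$\varphi(j)$ be the leg containing $z_j$, and otherwise put $\varphi(j)=1$.
Separating the lengths inside and outside $K$ turns \eqref{eqn: evaluation}
into
\begin{equation}\label{eqn: linear}
L_\varphi(y,t)=x'-b,\qquad
b_i=\sum_{j=1}^m\mathrm{length}\big([o,p_i]\cap[o,z_j]\cap K\big)\,v_j .
\end{equation}
Choose an open ball $B$ around $x$ disjoint from $W$. Since $W$ contains the
boundary of every $\sigma_\varphi$, the ball is either contained in
$\sigma_\varphi$ or disjoint from it. If $x'$ is close to $x$ and $K$ is short,
then $x'-b\in B$ for all $z$. Hence, for any solution of \eqref{eqn: linear},
$L_\varphi$ is invertible and all $t_j$ are positive. When all $t_j$ are
positive, $b$ depends only on $\T$ and $\varphi$. So a given $\varphi$ yields
exactly one solution if $x\in\sigma_\varphi$, and none otherwise.

Finally, the bounded edges of $\mathsf{C}$ are those of $\T$ and the segments
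that the $z_j$ cut from the legs. The $t_j$ are the partial sums of the lengths
of these segments along each leg, so replacing those lengths by $t$ is a
unimodular change of coordinates. After this change, $\ttau$ is block
triangular. Its diagonal blocks are the identity on the edge lengths of $\T$,
and $L_\varphi$ on $(y,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: correspondence}}\label{sec: correspondence}

We show that the virtual degree of $\tau$ is also given by \eqref{eqn: sum}.
Let $\mathbb{T}=(\C^*)^r$ be the torus of $X$. We use two results from the
literature.
\begin{enumerate}
\item[$\bullet$] The space $\oM_{\mathsf{\Gamma}}(X)$ is irreducible, and its
virtual class is its fundamental class. The maps with smooth domain that meet
$\mathbb{T}$ form a dense open subset, isomorphic to
$\mathcal{M}_{0,n+m}\times\mathbb{T}$ \cite[Theorem B and \S3.3]{Ran}.
\item[$\bullet$] Let $Z$ be an irreducible closed subvariety of a torus. Let
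$\Phi$ be a homomorphism from that torus to a torus of dimension $\dim Z$, and
$A$ the induced map on cocharacters. Then $\deg(\Phi|_Z)$ is a sum over the
points of $\mathrm{Trop}(Z)\cap A^{-1}(x)$, for a general rational point $x$. A
point contributes the weight of its cone times the index of the image under $A$
of the lattice of that cone \cite[Theorem 1.1]{ST}. If $\Phi|_Z$ is not
dominant, the degree is $0$ and the sum is empty \cite[Remark 1.2]{ST}.
\end{enumerate}

Fix $p_n=\infty$ and general $p_1,\ldots,p_{n-1}\in\C$. A map in the open
subset with this stabilized domain has the form $f(z)=c\prod_j(z-q_j)^{v_j}$,
where $c=f(p_n)\in\mathbb{T}$. Let $\Lambda\subseteq(\C^*)^{n-1}$ be the line
parametrized by $q\mapsto(p_i-q)_{i<n}$. Then the maps $f$ form a dense open
subset of $Z=\mathbb{T}\times\Lambda^m$, and evaluation at the $p_i$ is the
restriction of the homomorphism
$$
\Phi\big(c,(w_{ij})\big)=
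\Big(c\prod_jw_{1j}^{v_j},\ \ldots,\ c\prod_jw_{n-1,j}^{v_j},\ c\Big)
\in\mathbb{T}^n .
$$
By the first result, the virtual degree of $\tau$ is $\deg(\Phi|_Z)$.

The fan $\mathrm{Trop}(\Lambda)$ has $n$ rays of weight $1$, generated by the
standard basis vectors $e_1,\ldots,e_{n-1}$ and by $e_n=-e_1-\cdots-e_{n-1}$.
The maximal cones of $\mathrm{Trop}(Z)$ therefore have weight $1$ and are
indexed by the functions $\varphi:[m]\to[n]$. They consist of the points
$$
(y',\,t_1e_{\varphi(1)},\ldots,t_me_{\varphi(m)}),\qquad y'\in\R^r,\ t_j\geq0 .
$$
After the unimodular substitution $y=y'-\sum_{\varphi(j)=n}t_jv_j$, the map $A$
on this cone is $L_\varphi$. By the second result, $\deg(\Phi|_Z)$ is the
right-hand side of \eqref{eqn: sum}. \qed

\section{The tropical count for Hirzebruch surfaces}\label{sec: count}

In this section $X=\mathcal{H}_a$, and $x$ is generic and satisfies
\eqref{eqn: ordered}.

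\subsection{Proof of Proposition \ref{prop: curves}}\label{sec: system}

By Lemma \ref{lemma: determinants}, we have to find the $\varphi$ with
$x\in\sigma_\varphi$. For these $L_\varphi$ is invertible, so the vectors $v_j$
assigned to any one leg are linearly independent. In particular $\varphi$ is
injective on the ends of each direction $u_\rho$, with image $I_\rho$ of size
$m_\rho$. Every quadruple of subsets of these sizes comes from
$\prod_\rho m_\rho!$ functions with this injectivity property.

Absorb the contact orders into the variables $t_j$, which divides the
determinant by $\prod_{\rho,s}\mu_{\rho,s}$, and write $y=(\xi,\eta)$. The
equation $x=L_\varphi(y,t)$ becomes
$x_i=y+\alpha_iu_1+\beta_iu_2+\gamma_iu_3+\delta_iu_4$, that is,
\begin{align}
\xi_i&=\xi-\alpha_i+\gamma_i, \tag{$\mathrm{X}_i$}\\
\eta_i&=\eta+a\alpha_i+\beta_i-\delta_i. \tag{$\mathrm{Y}_i$}
\end{align}
Here $\alpha_i,\beta_i,\gamma_i,\delta_i$ are unknowns for $i$ in
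$I_1,I_2,I_3,I_4$ respectively, and are zero otherwise. Call the quadruple
\emph{admissible} if this square system is non-singular and these unknowns are
positive in its solution. The proposition now reduces to the following lemma.

\begin{lemma}
A quadruple is admissible if and only if it has the form \eqref{eqn: shape}. In
that case the system has determinant $\pm a^{|E|}$.
\end{lemma}

\begin{proof}
Write $s_+=\max(s,0)$, and put
$$
\epsilon_i=\min(\alpha_i,\gamma_i),\qquad H_i=\eta_i-a(\xi-\xi_i)_+ .
$$
The system then reads
\begin{gather}
\alpha_i=\epsilon_i+(\xi-\xi_i)_+,\qquad
\gamma_i=\epsilon_i+(\xi_i-\xi)_+, \label{eqn: horizontal}\\
H_i-\eta=a\epsilon_i+\beta_i-\delta_i. \label{eqn: vertical}
\end{gather}
The key observation is that, by \eqref{eqn: ordered},
$$
H_1<H_2<\cdots<H_n\quad\text{for every value of }\xi .
$$

Suppose the quadruple is admissible. The supports of $\epsilon,\beta,\delta$
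are $E,I_2,I_4$. These sets are pairwise disjoint, because the directions on
one leg are linearly independent. By $(\mathrm{X}_i)$, an index
$i\notin I_1\cup I_3$ has $\xi_i=\xi$, so there is at most one such index.
Hence
\begin{equation}\label{eqn: count}
|E|+|I_2|+|I_4|=2(n-1)-|I_1\cup I_3|\leq n-1,
\end{equation}
and some $k\in[n]$ lies outside $E\cup I_2\cup I_4$. By \eqref{eqn: vertical}
we have $H_k=\eta$, so $H_i-\eta$ has the sign of $i-k$. Using
\eqref{eqn: vertical} again, we get the first line of \eqref{eqn: shape}.
Equality therefore holds in \eqref{eqn: count}, so some $l\in[n]$ lies outside
$I_1\cup I_3$. Then $\xi=\xi_l$, and \eqref{eqn: horizontal} gives the second
line of \eqref{eqn: shape}.

Conversely, assume \eqref{eqn: shape}. Put $\xi=\xi_l$ and then $\eta=H_k$.
Equation \eqref{eqn: vertical} determines non-negative $\epsilon,\beta,\delta$
with supports exactly $E,I_2,I_4$. Equation \eqref{eqn: horizontal} then gives
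non-negative $\alpha,\gamma$ with supports exactly $I_1,I_3$. This is a
solution with the required signs. To compute the determinant, order the
equations and the unknowns as follows.
$$
\begin{array}{l|c|c}
\text{equation}&\text{new unknown}&\text{coefficient}\\ \hline
(\mathrm{X}_l)&\xi&1\\
(\mathrm{X}_i),\ i\notin E\cup\{l\}&\alpha_i\text{ or }\gamma_i&\pm1\\
(\mathrm{Y}_k)&\eta&1\\
(\mathrm{Y}_i),\ i\in I_2\cup I_4&\beta_i\text{ or }\delta_i&\pm1\\
(\mathrm{Y}_i),\ i\in E&\alpha_i&a\\
(\mathrm{X}_i),\ i\in E&\gamma_i&1
\end{array}
$$
Each equation involves only its new unknown and earlier ones. The matrix is
therefore triangular, with determinant $\pm a^{|E|}\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

It remains to count the quadruples \eqref{eqn: shape} with $|I_\rho|=m_\rho$.
Put
$$
e=n-1-m_2-m_4=m_1+m_3-(n-1).
$$
The first line of \eqref{eqn: shape} forces $k=m_4+1$ and $|E|=e$, and the
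index $l$ belongs to neither $I_1$ nor $I_3$. So there are no such quadruples
if $m_1>n-1$, $m_3>n-1$ or $e<0$, and in these cases $\tropTH=0$, as claimed.

In all other cases, let $I_2$ be any subset of $\{m_4+2,\ldots,n\}$ of size
$m_2$, and let $E$ be its complement in that interval. The numbers
$$
m_1-e=n-1-m_3\qquad\text{and}\qquad m_3-e=n-1-m_1
$$
are non-negative, and their sum is $n-e-1$. Hence exactly one element $l$ of
$[n]\smallsetminus E$ has $m_1-e$ elements of that set below it and $m_3-e$
above it. This is the only $l$ for which \eqref{eqn: shape} gives $|I_1|=m_1$
and $|I_3|=m_3$.

Thus there are $\binom{n-1-m_4}{m_2}$ quadruples, and Proposition
\ref{prop: curves} yields
$$
\deg\ttau=\Bigg(\prod_{\rho=1}^4m_\rho!\prod_s\mu_{\rho,s}\Bigg)\,
a^{e}\binom{n-1-m_4}{m_2}.
$$
Dividing by $\prod_\rho|\Aut(\mu_\rho)|$ gives the formula. \qed

\end{document}
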